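# Optimal boundary regularity for Schrödinger operators with scaled boundary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dirichlet Schrödinger operators with a critically scaled potential depending on the distance to the boundary, and determine how regular the boundary must be for a limit to exist. Non-resonant potentials yield the Dirichlet Laplacian in strong resolvent sense on convex domains and on $C^{1,\alpha}$ domains with $\alpha>1/2$. Resonant potentials yield a Robin Laplacian on $C^{2,\alpha}$ domains with $\alpha>1/2$. Both exponents are optimal: on explicit domains of class $C^{1,1/2}$ and $C^{2,1/2}$, respectively, there need not be any self-adjoint limit. For potentials without bound states we find the optimal regularity for norm resolvent convergence; here the Robin coefficient may be a distribution. On an arbitrary open set, convergence to the Dirichlet Laplacian still holds in measure with respect to the coupling constant.

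## 1. Introduction

### 1.1. Background and motivation

Potentials concentrating on a null set are the standard way to derive boundary conditions from regular Schrödinger operators [AGHH]. At the critical scaling $\varepsilon^{-2}V(\cdot/\varepsilon)$, the outcome depends on whether $V$ has a zero-energy resonance. On the half-line, Šeba [S85] obtained the Neumann condition for resonant potentials and the Dirichlet condition otherwise. For potentials concentrating at a smooth planar curve, Golovaty [G22] found that the curvature enters the limit.

Lotoreichik and Post [LP26] treated potentials concentrating at the boundary of a bounded $C^\infty$ domain. In the resonant case they proved strong resolvent convergence to a Robin Laplacian with a mean curvature coefficient. In the non-resonant case they obtained the Dirichlet Laplacian when the negative part of $V$ is small, and conjectured that smallness is superfluous. They also indicated that most of their analysis carries over to $C^2$ boundaries.

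Other concentration limits do tolerate limited regularity. Surface $\delta$-interactions can be approximated on $C^2$ hypersurfaces [BEHL17], and the infinite mass limit for Dirac operators holds on $C^1$ and on convex domains [BKMP26]. The present problem is different. A bound state of $V$ produces waves of bounded energy that travel along the boundary with wavelength of order $\varepsilon$. A boundary corrugated at this wavelength couples them to the interior, as a diffraction grating does in optics [F41]. Our aim is to find exactly when this coupling destroys the limit. We know of no earlier result for this problem on non-smooth domains.

### 1.2. Potentials in one dimension

Throughout, $V\in C_c^\infty([0,\infty))$ is real. After rescaling $\varepsilon$, we may assume $\operatorname{supp}V\subset[0,1]$. Let $\mathsf H=-d^2/dt^2+V$ in $L^2(\mathbb R_+)$, with a Dirichlet condition at $0$.

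**1.1 Definition** ([S85, LP26]). Let $\psi\ne0$ solve $\psi''=V\psi$, $\psi(0)=0$. The potential is *resonant* if $\psi$ is bounded, and then we normalise $\psi=1$ on $[1,\infty)$. Otherwise it is *non-resonant*, and we normalise $\psi'=1$ on $[1,\infty)$.

**1.2 Remark.** By Sturm's theorem, $\mathsf H$ has as many negative eigenvalues as $\psi$ has zeros in $(0,\infty)$. If $V_0\le0$ is non-zero, then $\lambda V_0$ is resonant for a sequence $0<\lambda_1<\lambda_2<\cdots$. We have $\mathsf H\ge0$ for $\lambda\le\lambda_1$, and there is exactly one negative eigenvalue for $\lambda_1<\lambda\le\lambda_2$.

### 1.3. Main results

Let $\Omega\subsetneq\mathbb R^d$, $d\ge2$, be open. Put $\Sigma=\partial\Omega$ and $\delta=\operatorname{dist}(\cdot,\Sigma)$. With $\mathsf A_0$ the Dirichlet Laplacian, define
$$\mathsf A_\varepsilon=\mathsf A_0+V_\varepsilon,\qquad V_\varepsilon=\varepsilon^{-2}V(\delta/\varepsilon).$$
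For a bounded $C^2$ domain, let $\mathsf A$ be the Laplacian with boundary condition
$$\partial_\nu u+\tfrac{d-1}2Hu=0. \tag{1.1}$$
Here $\nu$ is the outer normal and $H$ is the mean curvature, positive for a ball. In Section 3.1 we extend this definition to $C^{1,\alpha}$ domains with $\alpha>1/2$. All limits are taken as $\varepsilon\to0$.

**Theorem A (resonant potentials).** *Let $V$ be resonant, $\Omega$ bounded and $1/2<\alpha<1$.*

*(a) If $\Sigma\in C^{2,\alpha}$, then $\mathsf A_\varepsilon\to\mathsf A$ in strong resolvent sense.*

*(b) If $\Sigma\in C^{1,\alpha}$ and $\mathsf H\ge0$, then $\mathsf A_\varepsilon\to\mathsf A$ in norm resolvent sense.*

**Theorem B (non-resonant potentials).** *Let $V$ be non-resonant, $\Omega$ bounded and $1/2<\alpha<1$.*

*(a) If $\Sigma\in C^{1,\alpha}$, or if $\Omega$ is convex, then $\mathsf A_\varepsilon\to\mathsf A_0$ in strong resolvent sense.*

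*(b) If $\Sigma\in C^1$ and $\mathsf H\ge0$, then $\mathsf A_\varepsilon\to\mathsf A_0$ in norm resolvent sense.*

Theorem B(a) contains the conjecture of [LP26]. Our central result is that the regularity exponents in all four statements are optimal.

**Theorem C (optimality).** *In every dimension $d\ge2$ there are bounded domains $\Omega^{(2)}$, $\Omega^{(1)}$, $\Omega^{(0)}$ with connected boundaries of class $C^{2,1/2}$, $C^{1,1/2}$ and Lipschitz, respectively, with the following properties.*

*(a) If $V$ is resonant and $\mathsf H$ has exactly one negative eigenvalue, then $\mathsf A_\varepsilon$ has no self-adjoint strong resolvent limit on $\Omega^{(2)}$. For $d=2$ this domain is strictly convex.*

*(b) If $V$ is non-resonant and $\mathsf H$ has exactly one negative eigenvalue, then $\mathsf A_\varepsilon$ has no self-adjoint strong resolvent limit on $\Omega^{(1)}$.*

*(c) For every resonant $V$, the family $\mathsf A_\varepsilon$ has no norm resolvent limit on $\Omega^{(1)}$.*

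*(d) For some non-resonant $V$ with $\mathsf H\ge0$, it has no norm resolvent limit on $\Omega^{(0)}$.*

In particular, the Robin limit of [LP26] can fail on a strictly convex $C^2$ domain. Our counterexamples (a) and (b) do not cover potentials with two or more negative eigenvalues.

Below these thresholds, one statement survives with no assumption on the boundary.

**Theorem D (arbitrary open sets).** *For every open $\Omega\subsetneq\mathbb R^d$, every $V$, every $f\in L^2(\Omega)$ and every bounded interval $I$,*
$$\int_I\big\|(\mathsf A_0+\lambda V_\varepsilon-\mathrm i)^{-1}f-(\mathsf A_0-\mathrm i)^{-1}f\big\|^2\,d\lambda\to0 .$$

By Theorem C(b) and Remark 1.2, this cannot be improved to convergence for almost every $\lambda$.

**1.3 Remark (origin of the methods).** Multiplication by $\psi(\delta/\varepsilon)$ comes from [LP26], and the proof of Theorem A(a) is theirs, with a Schauder estimate in place of $H^2$-regularity. Lemma 2.2(c) abstracts their argument for the disc. Theorem D uses Nelson's idea [N64] of continuing analytically in the mass.

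## 2. Preliminaries

### 2.1. Quadratic forms and elliptic estimates

We write $\|\cdot\|$ for $L^2$-norms, $\Omega_r=\{x\in\Omega:\delta(x)<r\}$, and
$$\mathfrak a_\varepsilon[u]=\int_\Omega|\nabla u|^2+V_\varepsilon|u|^2,\qquad u\in H_0^1(\Omega).$$
Put $\Psi=\psi(\delta/\varepsilon)$ and $P=\varepsilon^{-1}(\psi\psi')(\delta/\varepsilon)$. Since $|\nabla\delta|=1$ and $\psi''=V\psi$, we have almost everywhere
$$|\nabla(\Psi w)|^2+V_\varepsilon|\Psi w|^2=\Psi^2|\nabla w|^2+\nabla\delta\cdot\nabla(P|w|^2). \tag{2.1}$$
If $\Sigma\in C^1$, then for almost every $x$ the vector $\nabla\delta(x)$ is the inner normal at the boundary point nearest to $x$.

We use the following known facts on bounded domains.

- **(E1)** On a $C^{1,\alpha}$ domain, $\mathsf A_0^{-1}$ maps $L^\infty$ to $C^{1,\alpha}(\overline\Omega)$. The bound is uniform over uniformly $C^{1,\alpha}$ domains [GT, Theorems 8.33, 8.34]. The same regularity holds for the Robin problem with a $C^\alpha$ coefficient [L13, Chapter 5].
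- **(E2)** On such a domain, the torsion function $\mathsf A_0^{-1}1$ has a positive inner normal derivative (the Hopf–Giraud lemma, see [AN22]).
- **(E3)** On a smooth convex domain, $\|D^2u\|\le\|\Delta u\|$ for $u\in\operatorname{dom}\mathsf A_0$ [Gr, Section 3.1].

### 2.2. The form on the half-line

Let $\dot H=\{f:f(0)=0,\ f'\in L^2(\mathbb R_+)\}$, with norm $\|f'\|$, and let $\mathfrak h[f]=\int|f'|^2+V|f|^2$. If $\mathsf H$ has exactly one negative eigenvalue, we denote it by $-\mu^2$, $\mu>0$, and its positive normalised eigenfunction by $\phi$. If $\mathsf H\ge0$, we put $\phi=0$ and $\mu=0$.

**2.1 Lemma.** *Suppose that $\mathsf H$ has at most one negative eigenvalue. Put $\tilde f=f$ if $V$ is non-resonant, and $\tilde f=f-f(1)\psi$ if $V$ is resonant. Then*
$$\mathfrak h[f]+2\mu^2\Big|\int f\phi\Big|^2\ge c\|\tilde f'\|^2,\qquad f\in\dot H .$$
*If there is a negative eigenvalue, then $\beta:=\int\phi\psi'\ne0$.*

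*Proof.* The form on the left is a compact perturbation of $\|f'\|^2$. By the spectral theorem and density, it is at least $\mu^2|\int f\phi|^2$. So an element of its kernel is orthogonal to $\phi$ and solves $f''=Vf$. Hence the kernel is trivial in the non-resonant case, and equals $\mathbb C\psi$ in the resonant case, since $\int\phi\psi=0$. The form is coercive on any closed complement of its kernel, which gives the inequality.

The Wronskian $W=\phi'\psi-\phi\psi'$ vanishes at $0$ and at $\infty$. Its derivative $\mu^2\phi\psi$ changes sign exactly once. Thus $W$ has a fixed sign, and $-2\beta=\int W\ne0$. ∎

### 2.3. Criteria for convergence

**2.2 Lemma.** *Let $\Omega$ be bounded and $\mathsf B$ self-adjoint.*

*(a) Suppose that for each $u$ in a core of $\mathsf B$ there are $u_\varepsilon\to u$ with $\mathsf A_\varepsilon u_\varepsilon\to\mathsf Bu$. Then $\mathsf A_\varepsilon\to\mathsf B$ in strong resolvent sense.*

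*(b) Suppose that $\mathsf A_\varepsilon,\mathsf B\ge1-\Lambda$, that $\mathsf B$ has compact resolvent, and that $f_\varepsilon\rightharpoonup f$ implies $(\mathsf A_\varepsilon+\Lambda)^{-1}f_\varepsilon\to(\mathsf B+\Lambda)^{-1}f$. Then the convergence is in norm resolvent sense.*

*(c) Suppose that, for every $\Lambda>0$, the number of eigenvalues of $\mathsf A_\varepsilon$ below $-\Lambda$ is unbounded as $\varepsilon\to0$. Then there is no norm resolvent limit.*

*Proof.* Parts (a) and (b) are standard. In (c), each eigenvalue is continuous in $\varepsilon$, so $-\Lambda$ is an eigenvalue for arbitrarily small $\varepsilon$. A norm resolvent limit would have compact resolvent and contain every $-\Lambda$ in its spectrum, which is impossible. ∎

## 3. Convergence for resonant potentials

### 3.1. Mean curvature as a distribution

Let $\Sigma\in C^{1,\alpha}$ with $1/2<\alpha<1$. Take the Whitney extension of the inner normal [St, Chapter VI] and normalise it near $\Sigma$. This gives a bounded smooth vector field $N$ on $\Omega$, of unit length near $\Sigma$, with
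$$|N-\nabla\delta|\le C\delta^\alpha,\qquad|DN|\le C\delta^{\alpha-1}.$$
Put $X=(N\cdot\nabla)N-N\operatorname{div}N$. The classical identity $\operatorname{div}X=\operatorname{tr}\big((DN)^2\big)-(\operatorname{div}N)^2$ contains no second derivatives. Hence
$$|X|\le C\delta^{\alpha-1},\qquad|\operatorname{div}X|\le C\delta^{2\alpha-2},\qquad X\cdot N=-\operatorname{div}N\ \text{ near }\Sigma. \tag{3.1}$$
We define $\mathsf A$ by the form
$$\mathfrak a[w]=\int_\Omega|\nabla w|^2-\tfrac12\operatorname{div}(X|w|^2),\qquad w\in H^1(\Omega). \tag{3.2}$$
We show below that this form is closed and semibounded. Theorem A(b) then implies that $\mathsf A$ does not depend on $N$. Comparison with Theorem A(a) shows that it agrees with (1.1) on $C^{2,\alpha}$ domains.

### 3.2. An expression for the form difference

Let $V$ be resonant and $\mathsf H\ge0$. Then $\psi(t)\asymp\min(t,1)$. Put
$$\|w\|_\varepsilon^2=\int_\Omega\Psi^2(|\nabla w|^2+|w|^2).$$
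We include $\varepsilon=0$ by setting $\Psi=1$.

**3.1 Lemma.** *For $0\le p<1$, uniformly in small $r>0$ and $\varepsilon\ge0$,*
$$\int_{\Omega_r}\delta^{-p}\Psi^2|w|^2\le Cr^{1-p}\|w\|_\varepsilon^2 .$$

*Proof.* In a boundary chart, $\delta$ is comparable to the height $t\in(0,t_0)$ above the graph. So $\Psi$ is comparable to a non-decreasing function of $t$. On each vertical line this gives
$$\Psi^2|w|^2(t)\le C\int_t^{t_0}\Psi^2(|\partial_tw|^2+|w|^2),\qquad t<t_0/2.$$
Multiply by $t^{-p}$ and integrate. ∎

Taking $p=2-2\alpha$, we obtain
$$\int_{\Omega_r}\Psi^2\big(\delta^{2\alpha-2}|w|^2+\delta^{\alpha-1}|w||\nabla w|\big)\le Cr^{\alpha-1/2}\|w\|_\varepsilon^2 . \tag{3.3}$$
For $\varepsilon=0$, this and (3.1) show that $\mathfrak a$ is closed and semibounded.

**3.2 Lemma.** *If $\Psi w\in H_0^1(\Omega)$, then*
$$\Big|\mathfrak a_\varepsilon[\Psi w]-\int_\Omega\Psi^2\big(|\nabla w|^2-\tfrac12\operatorname{div}(X|w|^2)\big)\Big|\le C\varepsilon^{\alpha-1/2}\|w\|_\varepsilon^2 .$$

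*Proof.* By Hardy's inequality and density, we may take $w$ Lipschitz with compact support. The function $P$ is supported in $\overline{\Omega_\varepsilon}$ and satisfies $|P|\le C\Psi^2\delta^{-1}$ and $|\nabla P|\le C\Psi^2\delta^{-2}$. Moreover, $\nabla P$ is parallel to $\nabla\delta$, and
$$(\nabla\delta-N)\cdot\nabla\delta=\tfrac12|N-\nabla\delta|^2=O(\delta^{2\alpha}).$$
Write $\approx$ for equality up to a multiple of the left side of (3.3) with $r=\varepsilon$. Then
$$\int\nabla\delta\cdot\nabla(P|w|^2)\approx\int N\cdot\nabla(P|w|^2)=\int(X\cdot N)P|w|^2\approx\int(X\cdot\nabla\delta)P|w|^2 .$$
Since $P\nabla\delta=\frac12\nabla\Psi^2$, the last integral equals $-\frac12\int\Psi^2\operatorname{div}(X|w|^2)$. Now use (2.1) and (3.3). ∎

### 3.3. Proof of Theorem A

(a) For large $\Lambda$, the functions $u\in(\mathsf A+\Lambda)^{-1}C_c^\infty(\Omega)$ form a core. By (E1) they lie in $C^{1,\alpha}(\overline\Omega)$. We have $\Psi u\in H_0^1(\Omega)$ and
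$$(-\Delta+V_\varepsilon)(\Psi u)=-\Psi\Delta u-\varepsilon^{-1}\psi'(\delta/\varepsilon)\,(2\nabla\delta\cdot\nabla u+u\Delta\delta). \tag{3.4}$$
On $\Sigma$ we have $\Delta\delta=-(d-1)H$, so the last bracket is $O(\delta^\alpha)$ by (1.1). The last term therefore has norm $O(\varepsilon^{\alpha-1/2})$, and Lemma 2.2(a) applies.

(b) Lemma 3.2 and (3.3), with a small fixed $r$, give
$$\mathfrak a_\varepsilon[\Psi w]+\Lambda\|\Psi w\|^2\ge c\|w\|_\varepsilon^2$$
for large $\Lambda$ and small $\varepsilon$. Let $f_\varepsilon\rightharpoonup f$, and write $(\mathsf A_\varepsilon+\Lambda)^{-1}f_\varepsilon=\Psi w_\varepsilon$. Then $\|w_\varepsilon\|_\varepsilon$ is bounded. Along a subsequence, $w_\varepsilon$ converges weakly in $H^1_{\rm loc}$ to some $w\in H^1(\Omega)$. Lemma 3.1 with $p=0$ gives $\Psi w_\varepsilon\to w$ in $L^2(\Omega)$.

Test the equation with $\Psi v$, where $v\in H^1(\Omega)$, and use the polarised form of Lemma 3.2. The contribution of $\Omega_r$ is $O(r^{\alpha-1/2}+\|v\|_{H^1(\Omega_r)})$, uniformly in $\varepsilon$. Outside $\Omega_r$ we can pass to the limit. Thus $w=(\mathsf A+\Lambda)^{-1}f$, and Lemma 2.2(b) applies. ∎

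## 4. Convergence for non-resonant potentials

### 4.1. The identification of operator domains

The next lemma uses only first derivatives of $\delta$.

**4.1 Lemma.** *Let $V$ be non-resonant, $u\in\operatorname{dom}\mathsf A_0$ and $g\in H^1(\Omega)$. Put $Y=\nabla u-g\nabla\delta$ and $Z=u-g\delta$. If $Y/\delta$ and $Z/\delta^2$ lie in $L^2(\Omega)$, then there are $u_\varepsilon\to u$ with $\mathsf A_\varepsilon u_\varepsilon\to\mathsf A_0u$.*

*Proof.* The function $\Theta(t)=\psi(t)-t$ vanishes at $0$ and is constant on $[1,\infty)$. Below, $V$, $\Theta$ and the derivatives of $\Theta$ are evaluated at $\delta/\varepsilon$.

We have $\Theta g\in H_0^1(\Omega)$, because $\Theta g\in H^1$ and $\Theta g/\delta\in L^2$. Using $g\nabla\delta=\nabla u-Y$ and $\Theta''=V\cdot(\delta/\varepsilon+\Theta)$, we find in the sense of distributions
$$(-\Delta+V_\varepsilon)(u+\varepsilon\Theta g)=-\Delta u+F_0+\varepsilon\operatorname{div}F_1,$$
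where
$$F_0=\varepsilon^{-2}VZ-\varepsilon^{-1}\Theta''\,Y\cdot\nabla\delta-\Theta'\Delta u,\qquad F_1=\varepsilon^{-1}\Theta'Y-\Theta\nabla g .$$
By the hypothesis and dominated convergence, $F_0\to0$ and $F_1$ converges in $L^2$.

For $F\in L^2(\Omega;\mathbb C^d)$, let $e(F)\in H_0^1(\Omega)$ solve $(-\Delta+\varepsilon^{-2})e=\varepsilon\operatorname{div}F$. The energy identity gives $\varepsilon^{-2}\|e(F)\|\le\|F\|/2$. For $F\in C_c^\infty$ we also have $\varepsilon^{-2}\|e(F)\|\le\varepsilon\|\operatorname{div}F\|$. By density, $\varepsilon^{-2}e(F_1)\to0$.

The function $u_\varepsilon=u+\varepsilon\Theta g-e(F_1)$ tends to $u$ and satisfies
$$(-\Delta+V_\varepsilon)u_\varepsilon=-\Delta u+F_0+(\varepsilon^{-2}-V_\varepsilon)e(F_1)\to-\Delta u .\qquad∎$$

### 4.2. Proof of Theorem B

(a) The functions $u=\mathsf A_0^{-1}f$ with $0\le f\in C_c^\infty(\Omega)$ span a core. We verify the hypothesis of Lemma 4.1 with $g=|\nabla u|$.

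*The case $\Sigma\in C^{1,\alpha}$.* Here $u\in C^{1,\alpha}(\overline\Omega)$, and $u$ is harmonic near $\Sigma$. Hence $|D^2u|\le C\delta^{\alpha-1}$, so $g\in H^1$. Since $u\ge0$, we have $\nabla u=-g\nu$ on $\Sigma$. Comparison with the nearest boundary point gives $|Y|\le C\delta^\alpha$ and $|Z|\le C\delta^{1+\alpha}$. This suffices, because $\delta^{\alpha-1}\in L^2$.

*The convex case.* Suppose first that $\Omega$ is also smooth. Up to a null set, it is the disjoint union of the normal segments running from $\Sigma$ to the cut locus. On each segment $\nabla\delta$ is constant. With $t=\delta$, we have $Y=Z=0$ at $t=0$, and
$$|\partial_tY|\le2|D^2u|,\qquad\partial_tZ=Y\cdot\nabla\delta-t\,\partial_tg .$$
For $F(0)=0$ and $p=1,2$, Hardy's inequality reads
$$\int_0^r|F|^2t^{-2p}\,dt\le4\int_0^r|F'|^2t^{2-2p}\,dt .$$
It remains true with any non-increasing weight. By convexity, the Jacobian of the normal coordinates is such a weight. With (E3) we get
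$$\|\nabla g\|+\|Y/\delta\|+\|Z/\delta^2\|\le C\|f\|,$$
where $C$ is an absolute constant.

Now exhaust a general convex $\Omega$ by smooth convex domains. The solutions converge in $C^2_{\rm loc}$. The distance functions are concave and converge, so their gradients converge almost everywhere. By Fatou's lemma the estimate persists. Lemma 2.2(a) finishes the proof.

(b) Fix $\eta>0$. Near each boundary point, $\Sigma$ is a graph with slope at most $\eta$. The height $t$ above it satisfies $(1-\eta)t\le\delta\le t$, whence
$$|V_\varepsilon-\varepsilon^{-2}V(t/\varepsilon)|\le C\eta t^{-2}.$$
Apply Lemma 2.1 and Hardy's inequality on vertical lines. For small $\eta$ this gives $\mathfrak a_\varepsilon[u]\ge c\|\nabla u\|^2$ for $u$ supported in the chart. The IMS localisation formula then yields $\mathfrak a_\varepsilon[u]\ge c\|\nabla u\|^2-C\|u\|^2$ on $H_0^1(\Omega)$.

So if $f_\varepsilon\rightharpoonup f$ and $\Lambda$ is large, the functions $(\mathsf A_\varepsilon+\Lambda)^{-1}f_\varepsilon$ are bounded in $H_0^1$ and precompact in $L^2$. Testing with $C_c^\infty(\Omega)$ identifies their limit as $(\mathsf A_0+\Lambda)^{-1}f$. Apply Lemma 2.2(b). ∎

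## 5. Convergence on arbitrary open sets

*Proof of Theorem D.* For $\operatorname{Im}z\ge0$ and $z\neq0$, put
$$\mathsf R_\varepsilon(z)=(z\mathsf A_0+V_\varepsilon+\mathrm i)^{-1},\qquad\mathsf R_0(z)=(z\mathsf A_0+\mathrm i)^{-1}.$$
These operators have norm at most $1$. They are holomorphic in the open upper half-plane and continuous up to $\mathbb R\setminus\{0\}$.

Let $\operatorname{Im}z>0$, $u=\mathsf R_0(z)f$, $u_\varepsilon=\mathsf R_\varepsilon(z)f$ and $v\in C_c^\infty(\Omega)$. For small $\varepsilon$ we have $V_\varepsilon v=0$, so
$$(z\mathsf A_0+V_\varepsilon+\mathrm i)(u_\varepsilon-v)=(z\mathsf A_0+\mathrm i)(u-v).$$
Pair this with $u_\varepsilon-v$ and take the imaginary part. The potential drops out, leaving $\|u_\varepsilon-v\|_{H^1}\le C_z\|u-v\|_{H^1}$. Since $v$ is arbitrary, $u_\varepsilon\to u$.

Each function $\langle\mathsf R_\varepsilon(\cdot)f,g\rangle$ is the Poisson integral of its boundary values, and the Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Hence the boundary values converge weak-$*$ in $L^\infty(\mathbb R)$. This implies $\mathsf R_\varepsilon(\cdot)f\rightharpoonup\mathsf R_0(\cdot)f$ in $L^2(I;L^2(\Omega))$ for every bounded interval $I$. For real $z$,
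$$\|\mathsf R_\varepsilon(z)f\|^2=-\operatorname{Im}\langle\mathsf R_\varepsilon(z)f,f\rangle .$$
So the norms converge too, and the convergence is strong.

Apply this to a countable dense set of $f$. Every sequence $\varepsilon\to0$ then has a subsequence along which $z\mathsf A_0+V_\varepsilon\to z\mathsf A_0$ in strong resolvent sense, for almost every real $z$. Multiply by $\lambda=1/z$ and use dominated convergence. ∎

## 6. Absence of convergence at the critical regularity

### 6.1. The domains

Identify $\mathbb R^2$ with $\mathbb C$, and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $n_1$ be a large even integer and $n_{j+1}=n_j^{20}$. Let $(b_j)$ be a sequence in $\{1,\frac12,\frac13,\dots\}$ taking each of these values infinitely often. For $m\in\{1,2\}$, put
$$\vartheta(s)=\sum_jb_jn_j^{1/2-m}\sin(n_js),\qquad\gamma(s)=\frac{\mathrm i}2\int_{s-\pi}^se^{\mathrm i(r+\vartheta(r))}\,dr .$$
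Since $\vartheta$ is odd and $\pi$-periodic, $\gamma'=\mathrm ie^{\mathrm i(s+\vartheta)}$ and $\gamma(-s)=\overline{\gamma(s)}$. Thus $\gamma$ is a closed, symmetric, unit-speed curve. The series is lacunary, so $\gamma\in C^{m,1/2}$.

Define $\vartheta_j$ and $\gamma_j$ from the $j$-th partial sum. The curves $\gamma_j$ are smooth and uniformly $C^{m,1/2}$, and $\|\gamma-\gamma_j\|_{C^1}\le Cn_j^{-10}$. Their curvature is
$$\kappa_j(s)=1+\sum_{p\le j}b_pn_p^{3/2-m}\cos(n_ps).$$
For large $n_1$, the maps $\Xi(re^{\mathrm is})=r\gamma(s)$ and $\Xi_j(re^{\mathrm is})=r\gamma_j(s)$ differ from the identity by maps with Lipschitz constant at most $1/10$. Let $\omega$ and $\omega_j$ be the images of the unit disc. For $m=2$ we have $\frac12\le\kappa_j\le2$, and $\omega$ is strictly convex.

For $d=2$, let $\Omega^{(m)}=\omega$. For $d\ge3$, let
$$\Omega^{(m)}=\{(x',x_d):(|x'|-3,x_d)\in\omega\}.$$
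The functions radial in $x'$ reduce $\mathsf A_\varepsilon$. On them, $\mathsf A_\varepsilon$ is unitarily equivalent to the planar operator $\mathsf A_\varepsilon^\omega+q$, where
$$q(x)=\frac{(d-2)(d-4)}{4(x_1+3)^2}.$$
So it suffices to disprove convergence of $\mathsf A_\varepsilon^\omega+q$.

From now on we write $n=n_j$, $\kappa=\kappa_j$ and $K=\|\kappa\|_\infty\ge1$, and $\delta$ refers to $\omega_j$. For $\Lambda>0$, define on $H_0^1(\omega_j)$
$$\mathfrak b[u,v]=\int_{\omega_j}\nabla u\cdot\nabla\bar v+(V_\varepsilon+q+\Lambda)u\bar v .$$
Let $\mathfrak b^\omega$ be the analogous form on $\omega$, and put $\hat u=u\circ\Xi_j\circ\Xi^{-1}$. This change of variables alters the metric and the distance function by $O(n^{-10})$. Therefore
$$|\mathfrak b^\omega[\hat u,\hat v]-\mathfrak b[u,v]|\le Cn^{-10}\varepsilon^{-3}\|u\|_{H^1}\|v\|_{H^1}. \tag{6.1}$$

Arcs of $\gamma_j$ are at most twice as long as their chords. So the normal component of a chord of length $r$ is at most $2Kr^2$. Consequently $(s,t)\mapsto\gamma_j(s)+t\,\mathrm i\gamma_j'(s)$ defines tubular coordinates for $0<t<1/(4K)$. In them,
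$$\delta=t,\qquad dx=J\,ds\,dt,\qquad|\nabla u|^2=J^{-2}|u_s|^2+|u_t|^2,\qquad J=1-t\kappa .$$

The main step is the following statement.

**6.1 Proposition.** *Let $\mathsf H$ have exactly one negative eigenvalue. Take $m=1$ if $V$ is non-resonant, and $m=2$ if $V$ is resonant. For every sufficiently large $\Lambda$ there are, for infinitely many $j$, numbers $\varepsilon_j\asymp1/n_j$ and functions $w_j\in H_0^1(\omega_j)$ with $\mathfrak b[w_j,\cdot]=0$. These functions are bounded in $L^2$ and do not converge weakly to zero.*

### 6.2. Surface waves

In this subsection and the next, all functions are real. We fix a small value $b$ and consider only large $j$ with $b_j=b$. Constants may depend on $V$ and $\Lambda$, but not on $b$ or $j$. Put
$$\bar t=\int_0^\infty t\phi^2\,dt,\qquad k=\frac\mu\varepsilon,\qquad\xi_l=\frac l{1-\varepsilon\bar t},\qquad\ell=\varepsilon^{3/4}.$$
The quantity $\xi_n-k$ increases with $\varepsilon\in(0,1/\bar t)$. We restrict $\varepsilon$ to the compact interval $I_j$ on which $|\xi_n-k|\le1/3$. Uniformly on $I_j$,
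$$\varepsilon n\to\mu,\qquad\varepsilon K^2\le Cb^2,\qquad K\ell\to0 . \tag{6.2}$$

Let $\phi_\varepsilon(t)$ be the function $\varepsilon^{-1/2}\phi(t/\varepsilon)$, cut off smoothly between $\ell/2$ and $\ell$ and renormalised. Every $w\in H_0^1(\omega_j)$ splits as
$$w=a(s)\phi_\varepsilon(t)+y,\qquad\int_0^\ell y(s,t)\phi_\varepsilon(t)\,dt=0 .$$
We call $a\in H^1(\mathbb T)$ the *amplitude* and $y$ the *remainder*.

The surface wave travels along the parallel curve at depth $\varepsilon\bar t$. Its arc length is
$$\sigma(s)=s-\varepsilon\bar t\,(s+\vartheta_j(s)),\qquad M:=\sigma'=1-\varepsilon\bar t\kappa .$$
The normalised functions $e_l=c_l\cos(\xi_l\sigma)$, $l\ge0$, form an orthonormal basis of the even part of $L^2(\mathbb T,M\,ds)$. For even $\eta=\sum\eta_le_l$, define
$$\|\eta\|_*^2=\varepsilon^{-1}\sum_{l<n/2}\eta_l^2+\sum_{l\ge n/2}(l/n)^2\eta_l^2 .$$
Then $\|\eta\|+\varepsilon\|\eta'\|\le C\|\eta\|_*$. We also use the localised norm
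$$D(v)=\|e^{-\mu t/(2\varepsilon)}\nabla v\|_{L^2(t<\ell)}.$$
The next two lemmas are proved in Appendix A.

**6.2 Lemma.** *Let $\Lambda$ be large. Every remainder $y$ has $\mathfrak b[y]\ge0$. With $\|y\|_{\mathfrak b}=\mathfrak b[y]^{1/2}$, the following hold.*

*(a) If $m=1$, then $\|y\|_{H^1}\le C\|y\|_{\mathfrak b}$.*

*(b) If $m=2$, then*
$$\|y\|+\|\nabla y\|_{L^2(\delta>\varepsilon)}+\|y_s\|_{L^2(t<\ell)}+\|y(\cdot,\varepsilon)\|\le C\|y\|_{\mathfrak b},$$
$$\sup_{t<\ell}\|y(\cdot,t)\|\le C\|y(\cdot,\varepsilon)\|+C\ell^{1/2}\|y\|_{\mathfrak b}.$$

**6.3 Lemma.** *For even amplitudes $a,\eta$ and every remainder $y$,*
$$\Big|\mathfrak b[a\phi_\varepsilon,\eta\phi_\varepsilon]-\sum_l(\xi_l^2-k^2)a_l\eta_l\Big|\le CK^2\|a\|_*\|\eta\|_*, \tag{6.3}$$
$$|\mathfrak b[\eta\phi_\varepsilon,y]|\le CK\|\eta\|_*\|y\|_{\mathfrak b}. \tag{6.4}$$
*If $m=1$, then also*
$$|\mathfrak b[\eta\phi_\varepsilon,y]|\le CK(\|\eta\|+\varepsilon\|\eta'\|)D(y). \tag{6.5}$$

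We now show that a surface wave crosses the energy $-\Lambda$ as $\varepsilon$ runs through $I_j$.

**6.4 Lemma.** *If $b$ is small, there are $\varepsilon=\varepsilon_j\in I_j$ and $w=a\phi_\varepsilon+y$ with $\mathfrak b[w,\cdot]=0$ and*
$$\|a-e_n\|_*\le C\varepsilon K^2,\qquad\|y\|_{\mathfrak b}\le CK,\qquad\|w\|\le C .$$

*Proof.* The form $\mathfrak b$ is invariant under the reflection $x\mapsto\bar x$, so we work with even functions.

*Step 1: an a priori estimate.* Let $\tau\in\{0,1\}$. Suppose that $w=a\phi_\varepsilon+y$ satisfies $\mathfrak b[w,v]=\tau\eta_n$ for every even $v$, where $\eta$ is the amplitude of $v$. Taking $v=y$ and using (6.4) gives $\|y\|_{\mathfrak b}\le CK\|a\|_*$. Taking $v=\eta\phi_\varepsilon$ then gives
$$\Big|\sum_l(\xi_l^2-k^2)a_l\eta_l-\tau\eta_n\Big|\le CK^2\|a\|_*\|\eta\|_* .$$
For $l\ne n$ we have $|\xi_l^2-k^2|\ge c|l^2-n^2|\ge c\varepsilon^{-1}\|e_l\|_*^2$. Choosing $\eta=\sum_{l\ne n}\operatorname{sgn}(\xi_l-k)a_le_l$, we obtain
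$$\|a-a_ne_n\|_*\le C\varepsilon K^2\|a\|_*.$$
For small $b$, (6.2) lets us replace $\|a\|_*$ by $C|a_n|$. Choosing also $\eta=e_n$, we arrive at
$$\|a-a_ne_n\|_*\le C\varepsilon K^2|a_n|,\qquad\|y\|_{\mathfrak b}\le CK|a_n|,\qquad|(\xi_n^2-k^2)a_n-\tau|\le CK^2|a_n| . \tag{6.6}$$

*Step 2: the crossing.* Suppose that $\mathfrak b$ has no even null vector for any $\varepsilon\in I_j$. By the Fredholm alternative, the problem with $\tau=1$ has a unique solution, which depends continuously on $\varepsilon$. By (6.6), $a_n$ never vanishes.

At the endpoints of $I_j$ we have $|\xi_n^2-k^2|\ge c/\varepsilon>CK^2$, if $b$ is small. There $a_n$ has the sign of $\xi_n-k$. These two signs are opposite, a contradiction.

So an even null vector $w\ne0$ exists for some $\varepsilon\in I_j$. By (6.6) with $\tau=0$, we can normalise $a_n=1$. This proves the first two bounds.

*Step 3: the $L^2$-bound.* For $m=2$ it follows from Lemma 6.2(b). Let $m=1$, so that $\|y\|_{H^1}\le CK$. Let $\rho$ be the torsion function of $\omega_j$. By (E1), $|\nabla\rho|\le C$ and $0\le\rho\le C\delta$. Put $v=\rho y$. Integration by parts and Hardy's inequality give
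$$\mathfrak b[y,v]=\tfrac12\|y\|^2+\int\rho\big(|\nabla y|^2+(V_\varepsilon+q+\Lambda)y^2\big)\ge\tfrac12\|y\|^2-C\varepsilon K^2 .$$
Hardy's inequality also gives $D(v)\le C\varepsilon K$.

Split $v=\eta\phi_\varepsilon+v^\perp$ into amplitude and remainder. The exponential decay of $\phi$ implies
$$\|\eta\|+\varepsilon\|\eta'\|\le C\varepsilon D(v),\qquad D(v^\perp)\le CD(v).$$
Using the equation for $w$ twice, and then (6.5), we get
$$\mathfrak b[y,v]=-\mathfrak b[a\phi_\varepsilon,v]=\mathfrak b[y,\eta\phi_\varepsilon]-\mathfrak b[a\phi_\varepsilon,v^\perp]\le C(\varepsilon K^2+K)D(v)\le C .$$
Hence $\|y\|\le C$. ∎

### 6.3. Coupling to the interior

*Proof of Proposition 6.1.* It remains to show that the functions $w=w_j$ of Lemma 6.4 do not tend weakly to zero. Uniformly in $s$,
$$e_n=\pi^{-1/2}\cos(ns-\mu\bar t\vartheta(s))+o(1).$$
Put $G=\cos(\mu\bar t\vartheta)/(2\sqrt\pi)$. By the Riemann–Lebesgue lemma,
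$$\int_{\mathbb T}e_n\cos(ns)\,g\,ds\to\int_{\mathbb T}Gg\,ds,\qquad g\in C(\mathbb T). \tag{6.7}$$
Since $G(0)>0$, we can fix $0\le\chi\in C_c^\infty(\mathbb R^2)$ with $\chi(\gamma(0))>0$ such that $G>0$ wherever $\chi\circ\gamma\ne0$.

*The resonant case.* Suppose that $w\rightharpoonup0$. Then also $y\rightharpoonup0$. By Lemma 6.2(b) and Rellich's theorem, $y\to0$ in $L^2_{\rm loc}(\omega)$. For each small fixed $r$ we have the trace inequality
$$\|y(\cdot,\varepsilon)\|^2\le Cr\|\nabla y\|^2_{L^2(\delta>\varepsilon)}+Cr^{-1}\|y\|^2_{L^2(r<\delta<2r)}. \tag{6.8}$$
It follows that $\|y(\cdot,\varepsilon)\|\to0$, and hence $\sup_{t<\ell}\|y(\cdot,t)\|\to0$.

Test the equation with $\Psi\chi$. By (3.4) and $\Delta\delta=-\kappa/J$,
$$0=\langle w,\Psi(-\Delta+q+\Lambda)\chi\rangle+\iint w\,\varepsilon^{-1}\psi'(t/\varepsilon)(\kappa\chi-2J\chi_t)\,dt\,ds .$$
The first term tends to zero, and so does the contribution of $y$ to the second. In the remaining part, we evaluate the bracket at $t=0$ and replace $a$ by $e_n$. Each step costs $O(\varepsilon^{1/2})$. Thus
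$$\beta\varepsilon^{-1/2}\int_{\mathbb T}e_n\big(bn^{-1/2}\cos(ns)\,\chi\circ\gamma_j+F\big)\,ds\to0,\qquad F=(\kappa_{j-1}\chi-2\chi_t)|_{t=0}.$$
Here $\|F\|_{C^1}\le Cn^{1/40}$, so integration by parts gives $\int e_nF=O(\varepsilon n^{1/40})$. By (6.7), the expression therefore tends to
$$\beta b\mu^{-1/2}\int_{\mathbb T}G\,\chi\circ\gamma\,ds.$$
This is non-zero by Lemma 2.1, a contradiction.

*The non-resonant case.* Let $u$ be the product of $\chi$ with the torsion function of $\omega$, and extend it to an element of $C^{1,1/2}(\mathbb R^2)$. Put $f=(-\Delta+q+\Lambda)u$ in $\omega$, and $f=0$ elsewhere. Then $f$ is bounded.

Let $g(s)$ be the inner normal derivative of $u$ at $\gamma(s)$. Then $g\in C^{1/2}$, and $\int Gg>0$ by (E2). Mollify $g$ to obtain $g_\ell$ with $|g_\ell-g|\le C\ell^{1/2}$ and $|g_\ell'|\le C\ell^{-1/2}$.

Let $\zeta(\delta)$ be a standard cut-off, equal to $1$ for $\delta\le\ell$ and to $0$ for $\delta\ge2\ell$. We test the equation with
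$$v=\zeta v_0+(1-\zeta)u,\qquad v_0=\varepsilon\psi(t/\varepsilon)g_\ell(s).$$
On the strip $S=\{\ell<t<2\ell\}$, Taylor's formula gives $|v_0-u|\le C\varepsilon$ and $|\nabla(v_0-u)|\le C\ell^{1/2}$. Hence
$$\|v-v_0\|_{H^1(S)}+\|v-u\|_{H^1(S)}\le C\varepsilon^{5/8}.$$
On $S$ we have $w=y$ and $V_\varepsilon=0$. Moreover, $\|y(\cdot,t)\|\le CKt^{1/2}$ for $t<2\ell$. So $\zeta w$ and $(1-\zeta)w$ are $O(K)$ in $H^1(S)$. Since $K\le C\varepsilon^{-1/2}$,
$$0=\mathfrak b[w,v]=\mathfrak b[\zeta w,v_0]+\mathfrak b[(1-\zeta)w,u]+O(\varepsilon^{1/8}).$$
The second term equals $\langle(1-\zeta)w,f\rangle=\langle w,f\rangle+o(1)$. Integration by parts in $t$ turns the first term into
$$\iint J^{-1}\zeta w_s\,\varepsilon\Psi g_\ell'+\zeta wg_\ell\big(\kappa\psi'(t/\varepsilon)+(q+\Lambda)J\varepsilon\Psi\big)\,dt\,ds .$$
Insert $w=a\phi_\varepsilon+y$ and use $|\varepsilon\Psi|\le Ct$. The error terms are as follows:

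- the term with $a'$ is $O(\varepsilon^{1/2}\ell^{-1/2})$;
- the term with $y_s$ is $O(K\ell)$;
- the term with $\kappa y$ is $O(K^2\ell^{3/2})$;
- the term with $q+\Lambda$ is $O(\ell)$.

All four are $O(\varepsilon^{1/8})$. What remains is $\beta\varepsilon^{1/2}\int\kappa ag_\ell\,ds+o(1)$.

Now $\varepsilon^{1/2}\kappa=b\mu^{1/2}\cos(ns)+o(1)$ uniformly, and $\|a-e_n\|\le Cb^2$. By (6.7),
$$\langle w,f\rangle=-\beta b\mu^{1/2}\Big(\int_{\mathbb T}Gg\,ds+O(b^2)\Big)+o(1).$$
The functions $f$, $g$ and $G$ do not depend on $b$. For small $b$, the right side stays away from zero. ∎

### 6.4. Proof of Theorem C

(a), (b) Suppose that $\mathsf A_\varepsilon^\omega+q$ converges in strong resolvent sense to a self-adjoint operator $\mathsf B$. Fix a large $\Lambda$, and take $w_j$ from Proposition 6.1. Along a subsequence, $\hat w_j\rightharpoonup w_\infty\ne0$.

For $v\in\operatorname{dom}\mathsf B$, put $f=(\mathsf B-\mathrm i)v$ and $v_j=(\mathsf A^\omega_{\varepsilon_j}+q-\mathrm i)^{-1}f$. Then $v_j\to v$. Both $v_j$ and $w_j$ are $O(\varepsilon_j^{-1})$ in $H^1$. By (6.1),
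$$\langle\hat w_j,f+(\Lambda+\mathrm i)v_j\rangle=\mathfrak b^\omega[\hat w_j,v_j]=O(n_j^{-5}).$$
In the limit, $\langle w_\infty,(\mathsf B+\Lambda)v\rangle=0$. So $-\Lambda$ is an eigenvalue of $\mathsf B$ for every large $\Lambda$. This is impossible in a separable Hilbert space.

(c) Take $m=1$ and $\varepsilon=n_j^{-2}$, and put $S_j=\sum_{p\le j}b_p^2$. Then $S_j\to\infty$. On the unit disc, define
$$h(re^{\mathrm is})=\sum_{p\le j}b_pn_p^{-1/2}r^{n_p}\cos(n_ps).$$
We have $|h|\le\frac12$, $\|\nabla h\|^2=\pi S_j$ and $|\nabla h|\le Cn^{1/2}$.

Let $\chi$ be a smooth real function on the closed disc that does not vanish identically on the circle. For $0<\tau<1$, put $w=(\chi\sqrt{1-\tau h})\circ\Xi_j^{-1}$. Since $\int P\,dt=\frac12$, formula (2.1) gives
$$\mathfrak a_\varepsilon[\Psi w]=\int\Psi^2|\nabla w|^2+\frac12\int_{\mathbb T}\kappa\chi^2(1-\tau h)\,ds+O(\varepsilon Kn^{1/2}).$$
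The non-zero frequencies in $\kappa$ and $\kappa h$ contribute $O(1)$, because $\chi$ is smooth. The constant Fourier coefficient of $\kappa h$ is $S_j/2$. Hence
$$\mathfrak a_\varepsilon[\Psi w]\le(C_\chi\tau^2-c_\chi\tau)S_j+C_\chi ,$$
which tends to $-\infty$ for small $\tau$.

Moreover, $\|\Psi w\|\le C$ and $\|\Psi w\|_{H^1}^2\le C/\varepsilon$. By (6.1), transplanting to $\omega$ changes the form by $O(n^{-2})$. We can use arbitrarily many $\chi$ with disjoint supports, so Lemma 2.2(c) applies.

(d) Let $V_1$ be resonant with $\mathsf H\ge0$. For $0<\lambda<1$, the form of $\lambda V_1$ on $\dot H$ is at least $(1-\lambda)\|f'\|^2$. So $\lambda V_1$ is non-resonant, and its half-line operator is non-negative.

Consider a planar sector of opening $3\pi/2$, with $\varepsilon=1$ and potential $V_1$. It consists of two quadrants in which $\delta$ is a Cartesian coordinate, and one in which $\delta=|x|$. Let $w$ be Lipschitz, compactly supported and equal to $1$ on the unit disc. Then (2.1) gives
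$$\mathfrak a_1[\Psi w]=\int\Psi^2|\nabla w|^2-\frac\pi4 .$$
This is negative for a logarithmic cut-off $w$. The form of the same trial function remains negative for $V=\lambda V_1$ with $\lambda<1$ close to $1$.

From a square centred at the origin, of side $2$, remove infinitely many disjoint right isosceles triangles whose hypotenuses lie on one side and accumulate at its midpoint. The result is a Lipschitz domain with infinitely many corners of opening $3\pi/2$. For $d\ge3$, rotate it as in Section 6.1. This defines $\Omega^{(0)}$.

By scaling, each corner carries a trial function with Rayleigh quotient at most $-c\varepsilon^{-2}$, once $\varepsilon$ is small. Any finite number of these have disjoint supports. Lemma 2.2(c) applies again. ∎

## Appendix A. Proofs of Lemmas 6.2 and 6.3

On $[1,\infty)$, the function $\phi$ is a multiple of $e^{-\mu t}$. So the cut-off changes $\varepsilon^{-1/2}\phi(t/\varepsilon)$ by $O(\varepsilon^\infty)$ in polynomially weighted norms. With $r_\varepsilon=-\phi_\varepsilon''+(V_\varepsilon+k^2)\phi_\varepsilon$, we have
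$$|\phi_\varepsilon|+\varepsilon|\phi_\varepsilon'|\le C\varepsilon^{-1/2}e^{-\mu t/\varepsilon},\qquad|r_\varepsilon|\le e^{-3\mu t/(4\varepsilon)}. \tag{A.1}$$

*Proof of Lemma 6.2.* Put $B=0$ if $m=1$, and $B(s)=y(s,\varepsilon)$ if $m=2$. Let $\tilde y=y-B\Psi$.

For fixed $s$, continue $y(s,\cdot)$ beyond $\ell$ by a constant and apply Lemma 2.1 after rescaling. Since $y$ is orthogonal to $\phi_\varepsilon$, the scalar product in that lemma is $O(\varepsilon^\infty)(|B|+\|\tilde y_t\|)$. Thus
$$\int_0^\ell(y_t^2+V_\varepsilon y^2)\,dt\ge c\int_0^\ell\tilde y_t^2\,dt-B^2 .$$
We also have
$$\int_0^\ell t(y_t^2+|V_\varepsilon|y^2)\,dt\le CB^2+C\ell\int_0^\ell\tilde y_t^2\,dt .$$
Recall that $J=1-t\kappa$ and $K\ell\to0$, and that $K\le2$ when $m=2$. It follows that
$$\mathfrak b[y]\ge c\big(\|y_s\|^2_{L^2(t<\ell)}+\|\tilde y_t\|^2_{L^2(t<\ell)}+\|\nabla y\|^2_{L^2(\delta>\ell)}\big)-C\|B\|^2+(\Lambda-\|q\|_\infty)\|y\|^2 .$$
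This proves (a).

For (b), note that $\tilde y_t=y_t$ for $t>\varepsilon$. Absorb $C\|B\|^2$ using (6.8), with $r$ small and then $\Lambda$ large. The last estimate in (b) follows from $\|\tilde y(\cdot,t)\|\le t^{1/2}\|\tilde y_t\|_{L^2(t<\ell)}$. ∎

*Proof of Lemma 6.3.* For any $v\in H_0^1(\omega_j)$, integration by parts in $t$ gives
$$\mathfrak b[\eta\phi_\varepsilon,v]=\iint J^{-1}\eta'\phi_\varepsilon v_s+\eta v\big((q+\Lambda-k^2)J\phi_\varepsilon+\kappa\phi_\varepsilon'+Jr_\varepsilon\big)\,dt\,ds . \tag{A.2}$$
We have
$$\int\phi_\varepsilon\phi_\varepsilon'\,dt=0,\qquad\int J\phi_\varepsilon^2\,dt=M+O(\varepsilon^\infty),\qquad\int J^{-1}\phi_\varepsilon^2\,dt=M^{-1}+O(\varepsilon^2K^2).$$
For $v=a\phi_\varepsilon$, the expression (A.2) therefore equals
$$\int_{\mathbb T}(M^{-1}a'\eta'-k^2Ma\eta)\,ds+O\big(\varepsilon^2K^2\|a'\|\|\eta'\|+\|a\|\|\eta\|\big).$$
In the variable $\sigma$, the integral is the sum in (6.3). This proves (6.3).

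Now let $v=y$ be a remainder. Both $y$ and $y_s$ are orthogonal to $\phi_\varepsilon$, so
$$\mathfrak b[\eta\phi_\varepsilon,y]=\int_{\mathbb T}(\eta'Q_1+\eta\kappa Q_2+\eta Q_3)\,ds,$$
where
$$Q_1=\int(J^{-1}-1)\phi_\varepsilon y_s\,dt,\qquad Q_2=\int(k^2t\phi_\varepsilon+\phi_\varepsilon')y\,dt,\qquad Q_3=\int J\big((q+\Lambda)\phi_\varepsilon+r_\varepsilon\big)y\,dt .$$

*The case $m=1$.* We have $\|y(\cdot,t)\|\le Ct^{1/2}e^{\mu t/(2\varepsilon)}D(y)$. With (A.1), this gives
$$\|Q_1\|\le C\varepsilon KD(y),\qquad\|Q_2\|+\|Q_3\|\le CD(y).$$
This proves (6.5). Then (6.4) follows from Lemma 6.2(a).

*The case $m=2$.* Normalise $\|y\|_{\mathfrak b}=1$. Lemma 6.2(b) and (A.1) give
$$\|Q_1\|\le C\varepsilon,\qquad\|Q_2\|\le C\varepsilon^{-1/2},\qquad\|Q_2'\|\le C\varepsilon^{-1},\qquad\|Q_3\|\le C .$$
Only the term with $Q_2$ needs attention. Write $\eta=\eta^-+\eta^+$, where $\eta^-$ contains the modes $l<n/2$. Since $\|\eta^-\|\le C\varepsilon^{1/2}\|\eta\|_*$, this part contributes $O(\|\eta\|_*)$.

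Next, $M\eta^+$ is the derivative of a periodic function of norm at most $C\varepsilon\|\eta^+\|$, and $M=1+O(\varepsilon)$. Therefore
$$\Big|\int_{\mathbb T}\eta^+F\,ds\Big|\le C\varepsilon\|\eta\|_*\|F\|_{H^1},\qquad F\in H^1(\mathbb T).$$
Apply this to $F=\kappa_{j-1}Q_2$. Its $H^1$-norm is $O(\varepsilon^{-1})$, because $\|\kappa_{j-1}\|_{C^1}\le Cn^{1/40}$. Finally,
$$\|(\kappa-\kappa_{j-1})Q_2\|\le Cn^{-1/2}\varepsilon^{-1/2}\le C.$$
This proves (6.4). ∎
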